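\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\Q{\mathbb{Q}}
\def\Sym{\mathrm{Sym}}
\def\Alt{\mathrm{Alt}}
\begin{document}
\title{Subgroup growth and Betti numbers of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_n(\Gamma;b)$ be the number of subgroups of index $n$ in $\Gamma$ with first Betti number at most $b$. We consider the bound $a_n(\Gamma;b)\le C^n n^b$ for finitely presented groups. It would show that the factorial subgroup growth of rank one lattices always comes from the homology of finite covers, and that Kazhdan groups have at most exponential subgroup growth.

We prove that this bound, for all finitely presented groups and all $b$, is equivalent to a statement about graphs which involves no counting: some graphs with $N$ vertices and degree at most $3$ cannot be enlarged, with bounded degree and $o(N\log N)$ vertices, to graphs whose homology is spanned by cycles of bounded length. The weaker bound $n^{b+o(n)}$ is equivalent to the required number of vertices being superlinear. We do not prove these statements about graphs, so the applications to lattices are conditional.
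\end{abstract}

\section{Introduction}

Let $\Gamma$ be a lattice in a simple real Lie group $H$, and write $s_n(\Gamma)$ for the number of its subgroups of index at most $n$. When $H$ has rank at least two, the asymptotic behaviour of $\log s_n(\Gamma)$ was found by Lubotzky and Nikolov \cite{LN}, building on \cite{GLP}. In general their result assumes GRH and Serre's conjecture.

Rank one is much less well understood. For a Fuchsian group, Liebeck and Shalev \cite{LiS} and M\"uller and Schlage-Puchta \cite{MP} proved that
\[ \lim_{n\to\infty}\frac{\log s_n(\Gamma)}{\log n!}=-\chi(\Gamma).\]
It was suggested in \cite{LN} that for lattices in $\mathrm{SO}(d,1)$ this limit might be a fixed multiple of the covolume. Baik, Petri and Raimbault \cite{BPR} observed that this fails for $d=3$. This leaves the question of which invariant does govern the limit.

For a Fuchsian group, $-\chi(\Gamma)$ is also the growth rate of the first Betti number $b_1(\Delta)=\dim H^1(\Delta,\Q)$ of the subgroups $\Delta$ of finite index. This suggests counting subgroups according to their Betti number. Let $a_n(\Gamma;b)$ be the number of subgroups $\Delta\le\Gamma$ of index $n$ with $b_1(\Delta)\le b$.

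\begin{conjecture}\label{conj}
For every finitely presented group $\Gamma$ there is a constant $C$ such that $a_n(\Gamma;b)\le C^n n^b$ for all integers $n\ge1$ and $b\ge0$.
\end{conjecture}

The exponent $b$ cannot be lowered. A free group of rank $r\ge2$ has about $n\cdot n!^{\,r-1}$ subgroups of index $n$, and each has $b_1=(r-1)n+1$.

Our results show that Conjecture \ref{conj} is decided by a single family of functions from graph theory. Call a finite graph \emph{$D$-acyclic} if all its degrees are at most $D$ and its first rational homology is spanned by closed walks of length at most $D$. Let $V_D(N)$ be the least $V$ such that every graph with $N$ vertices and degrees at most $3$ is a subgraph of a $D$-acyclic graph with at most $V$ vertices. For $D\ge28$ we have
\[ N\le V_D(N)=O(N\log N),\]
see Corollary \ref{upper}. Our first result is an unconditional inequality.

\begin{theorem}\label{t1}
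For every finitely presented group $\Gamma$ there are constants $C$ and $D\ge28$ such that, for all $n\ge2$, $b\ge0$ and $N\ge(4n)^3$,
\[ \log a_n(\Gamma;b)\ \le\ b\log n+Cn\,\frac{N\log N}{V_D(N)} .\]
\end{theorem}

Thus one graph which is expensive to enlarge bounds the number of subgroups of $\Gamma$ of every sufficiently small index. The graph need not be related to $\Gamma$. There is an inequality in the other direction as well, and together they give the main result.

\begin{theorem}\label{t2}
\textbf{A.} The following are equivalent.

(a) Conjecture \ref{conj} holds.

(b) Every finitely presented group $\Gamma$ satisfies $a_n(\Gamma;0)\le 2^{O(n)}$.

(c) For every $D\ge28$ we have $\limsup_{N\to\infty}V_D(N)/(N\log N)>0$.
\medskip

\textbf{B.} The following are also equivalent.

(a$'$) Every finitely presented group $\Gamma$ satisfies $a_n(\Gamma;b)\le n^{b+o(n)}$, uniformly in $b$.

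(b$'$) Every finitely presented group $\Gamma$ satisfies $a_n(\Gamma;0)\le n^{o(n)}$.

(c$'$) For every $D\ge28$ we have $V_D(N)/N\to\infty$.
\end{theorem}

To state the consequences for lattices, put
\[ \beta(\Gamma)=\limsup_{[\Gamma:\Delta]\to\infty}\frac{b_1(\Delta)}{[\Gamma:\Delta]},\]
with $\beta(\Gamma)=0$ if the indices are bounded.

\begin{theorem}\label{t3}
(1) Assume (c$'$). Then every finitely presented group $\Gamma$, and in particular every lattice in a simple Lie group, satisfies
\[ \limsup_{n\to\infty}\frac{\log s_n(\Gamma)}{\log n!}\le\beta(\Gamma).\]

(2) Assume (c). Then every discrete group with property (T) has at most exponential subgroup growth. This includes the lattices in $\mathrm{Sp}(d,1)$, $d\ge2$.

(3) Assume (c), and let $\mathcal X$ be a rank one symmetric space of noncompact type and dimension at least $4$. There is a constant $C$ such that, for $v\ge1$, at most $C^v v^b$ closed manifolds covered by $\mathcal X$ have volume at most $v$ and first Betti number at most $b$.
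\end{theorem}

In (1) equality holds for Fuchsian groups. Part (3) would refine the bound $v^{O(v)}$ of \cite{BGLM} and \cite{Gel}.

We have not been able to prove (c) or (c$'$). The paper therefore does not determine the subgroup growth of rank one lattices. What it proves is that the conjectured upper bound, for all finitely presented groups at once, is exactly as hard as these statements about graphs.

The case $b=0$ is a homological relative of the question, raised by Gromov \cite{Gr} among others, whether a sphere has only exponentially many triangulations. Conjecture \ref{conj} is also related to the sofic dimension of Dykema, Kerr and Pichot \cite{DKP}. That invariant counts approximate permutation actions on the same scale, and they bound it by the cost, which measures generators instead of homology.
\medskip

The proof of Theorem \ref{t1} runs as follows. If $\Gamma$ has too many subgroups for their Betti number, the pigeonhole principle gives a large set $P$ of permutations, each of which can be added to one fixed graph at linear cost without creating homology. A short product of conjugates of $P$ covers the alternating group. Here we use the conjecture of Liebeck, Nikolov and Shalev \cite{LNS}, proved by Gill, Lifshitz, Pyber and Szab\'o \cite{GLPS} and Lifshitz \cite{Lif}. These products then serve as the switches of a Bene\v s network \cite{Ben}, which lets us add any permutation of a much larger set.

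Section 2 derives Theorem \ref{t1} from an embedding theorem, which is proved in Section 3. Section 4 contains the converse inequality and the proof of Theorem \ref{t2}. Theorem \ref{t3} is proved in Section 5, and Section 6 contains some remarks.

\section{The upper bound: reduction to Theorem \ref{t4}}

\subsubsection*{Notation}

Logarithms are in base 2, and $[n]=\{0,1,\dots,n-1\}$. Permutations act on the right, and $p^g=g^{-1}pg$. Graphs are finite and have no loops or multiple edges. A graph \emph{contains} a permutation $p$ of its vertices if $x$ and $x^p$ are adjacent whenever they are distinct.

A \emph{$D$-cocycle} on a graph is a function $z$ from its oriented edges to $\Q$, with $z(x,y)=-z(y,x)$, whose sum along every closed walk of length at most $D$ is zero. The \emph{coboundaries} are the functions $z(x,y)=u(y)-u(x)$. By linear duality, a graph with degrees at most $D$ is $D$-acyclic if and only if every $D$-cocycle is a coboundary.

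A set $P\subseteq\Alt(m)$ is \emph{$D$-rigid} if there are graphs $B$ and $Y_p$, for $p\in P$, all with vertex set $[m]$, such that
\medskip

(i) $Y_p$ has degrees at most $D$, has $B$ as a subgraph, and contains $p$;

(ii) a $D$-cocycle on $Y_p$ which vanishes on $B$ is zero.
\medskip

\noindent Note that $B$ does not depend on $p$.

\begin{theorem}\label{t4}
There is an absolute constant $c$ with the following property. Let $m\ge8$ be a power of $2$, and let $P\subseteq\Alt(m)$ be $D$-rigid with $|P|\ge2$. Then for every $N\ge m^3$,
\[ V_{D+21}(N)\le c\,N\log N\cdot\frac{m}{\log|P|}.\]
\end{theorem}

The group $\Alt(8)$ is $7$-rigid: take $B$ and all the $Y_p$ to be complete. Since $V_D(N)$ does not increase with $D$, we obtain:

\begin{corollary}\label{upper}
If $D\ge28$ and $N\ge512$, then $V_D(N)\le cN\log N$.
\end{corollary}

\subsubsection*{The reduction}

We now deduce Theorem \ref{t1}. Fix a finite presentation $\Gamma=\langle S\mid R\rangle$ with $d=|S|\ge1$. Let $D_0$ be the largest of $7$, $2d$ and the lengths of the relators, and put $D=D_0+21$. We may suppose that $a_n(\Gamma;b)>0$, and define $h$ by
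\[ a_n(\Gamma;b)=n^b\,2^{hn}.\]
We must show that $h\le CN\log N/V_D(N)$. By Corollary \ref{upper} this holds with $C=c(2d+4)$ if $h\le 2d+4$. So assume that $h>2d+4$.
\bigskip

\textbf{Step 1.} Let $\Sigma$ be the set of transitive actions $\sigma:\Gamma\to\Sym(n)$ in which the stabilizer $\Delta_\sigma$ of $0$ has $b_1(\Delta_\sigma)\le b$. Then
\[ |\Sigma|=(n-1)!\,a_n(\Gamma;b).\]
Each $\sigma\in\Sigma$ defines a connected cover of the presentation complex of $\Gamma$, with fundamental group $\Delta_\sigma$. Its vertex set is $[n]$ and its edge set is $[n]\times S$, where the edge $(x,s)$ goes from $x$ to $x^{\sigma(s)}$. Let $Z(\sigma)\le\Q^{[n]\times S}$ be its space of cellular $1$-cocycles, that is, the functions which sum to zero along every lift of a relator. Then
\begin{equation}\label{dim}
\dim Z(\sigma)=n-1+b_1(\Delta_\sigma).
\end{equation}
Hence we can choose $A_\sigma\subseteq[n]\times S$ with $|A_\sigma|\le n-1+b$ such that the restriction $Z(\sigma)\to\Q^{A_\sigma}$ is injective.
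\bigskip

\textbf{Step 2.} For each $\sigma$, record the set $A_\sigma$ and the terminal vertices of its edges. There are at most $2^{dn}n^{n-1+b}$ possible records. Since $(n-1)!/n^{n-1}=n!/n^n\ge4^{-n}$, one record is shared by a set $\Sigma_0\subseteq\Sigma$ with
\[ |\Sigma_0|\ge2^{(h-d-2)n}\ge 2^{hn/2}.\]
An action is determined by the images of the $d$ generators. So for some $s\in S$ the permutation $\sigma(s)$ takes at least $2^{hn/(2d)}$ values as $\sigma$ runs over $\Sigma_0$. At least half of these values have the same parity. As $hn\ge4d$, they form a set $P_0$ with
\[ \log|P_0|\ge\frac{hn}{2d}-1\ge\frac{hn}{4d}\ge1 .\]

\textbf{Step 3.} Let $m$ be the least power of $2$ which is at least $\max(8,n+2)$. Then $m\le4n$. Regard $P_0$ as a subset of $\Sym(m)$. If its elements are odd, multiply them by the transposition $(n,\,n+1)$. This gives a set $P\subseteq\Alt(m)$ with $|P|=|P_0|$.

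We claim that $P$ is $D_0$-rigid. Given $p\in P$, choose $\sigma\in\Sigma_0$ from which it arises. Form $Y_p$ from the $1$-skeleton of the cover by deleting loops, merging parallel edges, and adding the vertices $n,\dots,m-1$ and the edge $\{n,n+1\}$. Form $B$ in the same way from the edges in $A_\sigma$. By the choice of $\Sigma_0$, the graph $B$ does not depend on $p$. Condition (i) is clear.

Let $z$ be a $D_0$-cocycle on $Y_p$ which vanishes on $B$. Pull it back to $[n]\times S$, giving the loops the value $0$. After its loops are omitted, a lifted relator becomes a closed walk in $Y_p$ of length at most $D_0$. So the pullback lies in $Z(\sigma)$. It vanishes on $A_\sigma$, and is therefore zero. This proves (ii).
\medskip

Now $N\ge(4n)^3\ge m^3$, and Theorem \ref{t4} gives
\[ V_D(N)\le cN\log N\cdot\frac{4n}{hn/(4d)}=\frac{16cd}{h}\,N\log N .\]
This proves Theorem \ref{t1}, given Theorem \ref{t4}. $\square$

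\section{Proof of Theorem \ref{t4}}

\subsection{Factoring permutations}

The following result, conjectured in \cite{LNS}, is the only deep ingredient in the proof. We need it only for alternating groups.

\begin{theorem}[\cite{GLPS}, \cite{Lif}]\label{lns}
There is an absolute constant $c_0$ with the following property. If $G$ is a nonabelian finite simple group and $P\subseteq G$ has at least two elements, then $G=P^{g_1}\cdots P^{g_K}$ for some $g_1,\dots,g_K\in G$ with $K\le c_0\log|G|/\log|P|$.
\end{theorem}

Write $m=2^k$, and fix such $g_1,\dots,g_K$ for $P\subseteq\Alt(m)$. Then
\begin{equation}\label{K}
1\le K\le c_0\,mk/\log|P| .
\end{equation}
Put $L=\lceil\log N\rceil$ and $\Omega=[2^L]$. Note that $L\ge3k$.

For $0\le i\le L-k$, every $x\in\Omega$ can be written uniquely as
\[ x=\alpha+2^iu+2^{i+k}\gamma,\qquad \alpha\in[2^i],\quad u\in[m],\quad \gamma\in[2^{L-i-k}].\]
We call $\lambda=(\alpha,\gamma)$ an \emph{$i$-line}, identify it with its $m$ points, and write $x=(\lambda,u)$. An \emph{$i$-permutation} is a permutation of $\Omega$ which preserves every $i$-line. In other words, it changes only the binary digits in positions $i,\dots,i+k-1$. The next lemma is classical \cite{Ben}.

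\begin{lemma}\label{benes}
Every permutation of $\Omega$ is a product of $2\lceil L/k\rceil-1$ permutations, each of which is an $i$-permutation for some $i$.
\end{lemma}

\textbf{Proof:} Let $\tau$ be a permutation of a product $U\times W$ of finite sets. Form a bipartite multigraph on two copies of $W$, with one edge for each point $x$, joining the $W$-coordinates of $x$ and $x^\tau$. It is $|U|$-regular, so by K\"onig's theorem its edges can be properly coloured by the elements of $U$. Now move each $x$ in three stages. First change its $U$-coordinate to its colour. Then change its $W$-coordinate to that of $x^\tau$. Finally change its $U$-coordinate to that of $x^\tau$. Each stage is a permutation because the colouring is proper.

Apply this with $U$ given by the lowest $k$ digits and $W$ by the others. Then repeat on each fibre of the middle factor, using the next $k$ digits, and so on. The last middle factor changes at most the top $k$ digits. $\square$
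\medskip

Call an $i$-permutation \emph{elementary} if it has one of the following forms:
\medskip

(E1) on each line $\lambda$ it acts as $p_\lambda^{\,g}$, where $p_\lambda\in P$ and $g\in\Alt(m)$ does not depend on $\lambda$;

(E2) on each line it acts either trivially or as the transposition $(0,1)$.
\medskip

\noindent By the choice of $g_1,\dots,g_K$, every $i$-permutation is a product of $K$ permutations of type (E1) and one of type (E2).

Let $G$ be a graph with $N$ vertices and degrees at most $3$, and identify its vertex set with a subset of $\Omega$. Each edge meets at most four others, so the edges can be split into five matchings. These define permutations $\tau_1,\dots,\tau_5$ of $\Omega$. Factor each $\tau_j$ into elementary permutations, and list all the factors in order as $\pi_1,\dots,\pi_T$. By (\ref{K}),
\begin{equation}\label{T}
T=5\,(2\lceil L/k\rceil-1)(K+1)\le 30\,LK/k\le30\,c_0\,Lm/\log|P| .
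\end{equation}
Let $\tau_{j,t}$ be the product of those factors of $\tau_j$ which occur among $\pi_1,\dots,\pi_t$. Thus $\tau_{j,0}=1$ and $\tau_{j,T}=\tau_j$, while $\tau_{j,t}$ equals either $\tau_{j,t-1}$ or $\tau_{j,t-1}\pi_t$.

\subsection{The construction}

Put $D'=D+21$. We build a graph with vertex set $\Omega\times\{0,\dots,T\}$, and call $\Omega\times\{t\}$ its \emph{layer} $t$. We start with the \emph{frame}, the rectangular grid in which $(x,t)$ is joined to $(x+1,t)$ and $(x,t+1)$ whenever these exist. We then add edges while keeping the following property:
\[ \text{every $D'$-cocycle which vanishes on the frame is zero.}\tag{$*$}\]
Clearly $(*)$ is kept when we join two vertices which are already connected by a walk of length at most $4$. We call this a \emph{short step}.

Suppose that layer $t-1$ contains the five permutations $\tau_{j,t-1}$, as it does for $t=1$. Let $\pi_t$ be an $i$-permutation. All the edges in the next four steps are added inside layer $t$.
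\bigskip

\textbf{Step 1: translations.} Join $x$ to $2x+1$ whenever both lie in $\Omega$. For $x=0$ this is an edge of the frame. The walk
\[ x+1,\quad x,\quad 2x+1,\quad 2x+2,\quad 2x+3\]
shows that the others can be added in turn by short steps.

Let $1\le r\le2^{L-1}$. The edge $\{x,x+r\}$ is now present for $x=r-1$. From it we obtain all the edges $\{x,x+r\}$ in $\Omega$ by short steps, moving $x$ by one at a time along the frame. Add these edges for $r=2^i$, and also for $r=2^{i+k}$ if $i+k<L$.

The $i$-lines $(\alpha,\gamma)$ are the points of a rectangular grid, so they can be listed as $\lambda_0,\lambda_1,\dots$ with consecutive lines adjacent in that grid. There are $2^{L-k}\ge m^2$ of them. The layer now has all the edges
\[ \{(\lambda,u),(\lambda,u+1)\}\qquad\text{and}\qquad\{(\lambda_e,u),(\lambda_{e+1},u)\}.\]
If $\pi_t$ has type (E2), the layer already contains it, and we go to Step 4. Assume now that it has type (E1), with data $g$ and $p_\lambda$.
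\bigskip

\textbf{Step 2: the same graph on every line.} For each pair $u<v$ in $[m]$, join the points $u$ and $v$ of the line $\lambda_{um+v}$. For $v=u+1$ this edge is already present. Put $\lambda=\lambda_{um+v}$ and $\lambda'=\lambda_{um+v+1}$. The walk
\[ (\lambda',u),\quad(\lambda,u),\quad(\lambda,v),\quad(\lambda',v),\quad(\lambda',v+1)\]
shows, by induction on $v$, that all these edges can be added by short steps. Each line receives at most one of them.

Let $B^g$ be the image of $B$ under $g$, and let $\{u,v\}$ be an edge of $B^g$ with $u<v$. It is present on the line $\lambda_{um+v}$. It can be copied from any line to the next or the previous one by a short step. In this way we put a copy of $B^g$ on every line.
\bigskip

\textbf{Step 3: a different graph on each line.} On each line $\lambda$, enlarge $B^g$ to the image of $Y_{p_\lambda}$ under $g$. The layer now contains $\pi_t$.

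These additions need not be short steps, but they keep $(*)$. Indeed, a $D'$-cocycle which vanishes on the frame vanishes on all the earlier edges, and so on every copy of $B^g$. Its restriction to the copy of $Y_{p_\lambda}$ is a $D$-cocycle, which is zero by (ii).
\bigskip

\textbf{Step 4: products.} Fix $j$ and $x\in\Omega$. Let $x'$ and $x''$ be the images of $x$ under $\tau_{j,t-1}$ and $\tau_{j,t}$. Consecutive terms of the sequence
\[ (x,t),\quad(x,t-1),\quad(x',t-1),\quad(x',t),\quad(x'',t)\]
are equal or adjacent. So if $x\ne x''$, we can join $(x,t)$ to $(x'',t)$ by a short step. Layer $t$ now contains all five permutations $\tau_{j,t}$.
\bigskip

Let $X$ be the graph obtained after treating $t=1,\dots,T$. Its last layer contains $\tau_1,\dots,\tau_5$, so $G$ is a subgraph of $X$.

A vertex lies on at most $4$ edges of the frame and $6$ edges from Step 1. It lies on at most one edge from the first half of Step 2, at most $D$ edges of the copy of $Y_{p_\lambda}$ (which includes $B^g$), and at most $10$ edges from Step 4. So its degree is at most $D+21=D'$.

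The frame is connected, and its homology is spanned by squares. Hence any $D'$-cocycle on $X$ differs by a coboundary from one which vanishes on the frame. By $(*)$, the graph $X$ is $D'$-acyclic.

Finally, $2^L\le2N$ and $L\le2\log N$. By (\ref{T}), the number of vertices of $X$ is
\[ 2^L(T+1)\le 4NT\le240\,c_0\,N\log N\cdot m/\log|P| .\]
This proves Theorem \ref{t4}. $\square$

\section{The lower bound}

To go back from groups to graphs, we realize all graphs of bounded degree as Schreier graphs of one finitely presented group.

\begin{proposition}\label{univ}
For every $D\ge3$ there is a finitely presented group $\Gamma_D$ with the following property. Up to isomorphism, there are at most $a_n(\Gamma_D;b)$ connected graphs with $n$ vertices and degrees at most $D$ whose space of $D$-cocycles has dimension at most $n-1+b$.
\end{proposition}

\textbf{Proof:} Say that two edges \emph{conflict} if they lie in a connected subgraph with at most $D+1$ edges. When the degrees are at most $D$, each edge conflicts with boundedly many others. So there is $M=M(D)$ such that the edges of any such graph can be coloured with $M$ colours, conflicting edges getting different colours. Put $E=(D+1)!$ and
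\[ \Gamma_D=\langle\, y_1,\dots,y_M\mid y_i^2\ (1\le i\le M),\ \ w^E\ (w\text{ a positive word of length}\le D)\,\rangle .\]

Let $X$ be a graph as in the statement, coloured in this way. Let $y_i$ exchange the ends of each edge of colour $i$ and fix the other vertices. Consider the edges whose colours lie in a given set of size at most $D$. Each component of the subgraph they form has at most $D$ edges, for otherwise two conflicting edges would have the same colour. Hence the orbits of a word $w$ of length at most $D$ have at most $D+1$ points, and $w^E$ acts trivially. We obtain a transitive action $\sigma$ of $\Gamma_D$ on the vertices. A point stabilizer $\Delta$ determines $X$ up to isomorphism.

Let $z\in Z(\sigma)$. The relators $y_i^2$ show that $z$ vanishes on loops and changes sign when an edge is reversed. So $z$ is a function on the oriented edges of $X$. If a closed walk in $X$ of length at most $D$ spells the word $w$, then the lift of $w^E$ at its initial vertex runs $E$ times along it. Thus $z$ is a $D$-cocycle. By (\ref{dim}), $b_1(\Delta)\le b$. $\square$

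\begin{proposition}\label{conv}
Let $D\ge28$. For all large $N$,
\[ \tfrac14N\log N\ \le\ D\,V_D(N)+\log\sum_{n\le V_D(N)}a_n(\Gamma_D;0).\]
\end{proposition}

\textbf{Proof:} Put $r=\lfloor N/3\rfloor$. Take a path with $N$ vertices, and add a matching between its first $r$ and its last $r$ vertices. This gives $r!$ connected graphs with degrees at most $3$. Such a graph has at most $N3^N$ directed Hamiltonian paths, so there are at least $r!/(N3^N)$ isomorphism classes among them. For large $N$ this exceeds $2^{(N\log N)/4}$.

A component of a $D$-acyclic graph is $D$-acyclic. So each of our graphs is a subgraph of a connected $D$-acyclic graph with $n\le V_D(N)$ vertices. By Proposition \ref{univ} there are at most $a_n(\Gamma_D;0)$ of the latter for each $n$, and each has at most $2^{Dn}$ sets of edges. $\square$
\medskip

\textbf{Proof of Theorem \ref{t2}:} The implications (a)$\Rightarrow$(b) and (a$'$)$\Rightarrow$(b$'$) are trivial.

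Assume (b). Then the right-hand side in Proposition \ref{conv} is $O(V_D(N))$. This gives (c), even with $\liminf$ in place of $\limsup$.

Assume (c). Given $\Gamma$, take $C$ and $D$ from Theorem \ref{t1}. There is $\varepsilon>0$ such that $V_D(N)\ge\varepsilon N\log N$ for infinitely many $N$. For each $n\ge2$ choose such an $N\ge(4n)^3$. Then $\log a_n(\Gamma;b)\le b\log n+Cn/\varepsilon$, which is (a).

Assume (b$'$). If $V_D(N)=O(N)$ along a sequence of values of $N$, then the right-hand side in Proposition \ref{conv} is $o(N\log N)$ along that sequence. This is impossible, so (c$'$) holds.

Assume (c$'$). Theorem \ref{t1} with $N=(4n)^3$ gives $\log a_n(\Gamma;b)\le b\log n+o(n\log n)$, with an error term independent of $b$. This is (a$'$). $\square$

\section{Lattices in Lie groups}

We now prove Theorem \ref{t3}.
\medskip

(1) Let $\varepsilon>0$. For large $j$, every subgroup of index $j$ has first Betti number at most $(\beta(\Gamma)+\varepsilon)j$. By (a$'$) there are then at most $j^{(\beta(\Gamma)+2\varepsilon)j}$ such subgroups. Summing over $j\le n$ and using $\log n!\sim n\log n$ gives the claim.
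\medskip

(2) By a theorem of Shalom \cite{Sh}, a discrete group $\Gamma$ with property (T) is a quotient of a finitely presented group $\widetilde\Gamma$ with property (T). Every subgroup of finite index in $\widetilde\Gamma$ has finite abelianization. So by (b),
\[ s_n(\Gamma)\le s_n(\widetilde\Gamma)=\sum_{j\le n}a_j(\widetilde\Gamma;0)\le2^{O(n)}.\]

(3) We use the following result of Gelander \cite{Gel}. There are constants $\kappa\ge1$ and $D\ge3$, depending only on $\mathcal X$, such that every closed manifold $M$ covered by $\mathcal X$ has the same fundamental group as a connected simplicial complex with at most $\kappa\,\mathrm{vol}(M)$ vertices and degrees at most $D$. By Mostow rigidity, the $2$-skeleton of this complex determines $M$ up to isometry.

Suppose that the complex has $n\le\kappa v$ vertices and that $b_1(M)\le b$. A $D$-cocycle on its $1$-skeleton is a simplicial cocycle. So the $D$-cocycles form a space of dimension at most $n-1+b'$, where $b'=\min(b,Dn)$. By Proposition \ref{univ} and (a), the number of possible $1$-skeleta is at most
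\[ C_1^{\,n}\,n^{b'}\le C_1^{\,n}\,\kappa^{Dn}\,v^b \]
for some $C_1=C_1(D)$. Each of them carries at most $2^{D^2n}$ sets of triangles. Summing over $n\le\kappa v$ completes the proof. $\square$

\section{Concluding remarks}

The restriction on degrees in the definition of $V_D$ is essential. The cone over a graph has only one new vertex, and its homology is spanned by triangles.

Statement (c) is true for enlargements that are built locally. Suppose that a graph with $n$ vertices and degrees at most $D$ arises from a spanning tree by repeatedly joining two vertices at distance less than $D$. Number the edges at each vertex. The graph is then determined by the numbered tree, together with a word of bounded length at one end of each added edge, which describes an earlier path to its other end and the number it has there. So there are only $2^{O(n)}$ such graphs, and the argument of Proposition \ref{conv} applies to them. A counterexample to (c) must therefore use graphs in which short cycles span the homology for a global reason. In Section 3 such graphs enter only in Step 3.

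For unitary representations there is a known analogue of Theorem \ref{t3}(2). A discrete Kazhdan group has at most $2^{O(n^2)}$ irreducible unitary representations of dimension $n$ \cite{HRV}. The proof is a packing argument in $\mathrm U(n)$. For permutations the same argument gives only a factorial bound, because $\Sym(n)$ has factorially many points that are pairwise far apart in the Hamming metric.

Finally, Theorem \ref{t3}(1) is only an upper bound. The Fuchsian case suggests that $\log s_n(\Gamma)/\log n!$ tends to $\beta(\Gamma)$ for every lattice $\Gamma$ in a simple Lie group. This would be the replacement for the covolume formula proposed in \cite{LN}.

\end{document}
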